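\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\R}{\mathbb{R}}

\title{Almost simplicial polytopes: an asymptotic $g$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polytope $P$ is almost simplicial if all its facets, except possibly one facet $F$, are simplices. Nevo, Pineda-Villavicencio, Ugon and Yost found the extreme face numbers of these polytopes and asked for a characterization of all pairs $(f(P),f(F))$. We solve their problem asymptotically in every dimension. We give a necessary condition in terms of multicomplexes, and prove that it is sufficient after a translation of lower order, and also for all but a vanishing proportion of the pairs satisfying it. We also obtain tight lower and upper bound theorems in which the whole $f$-vector of $F$ is prescribed.
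\end{abstract}

\maketitle

\section{Introduction}

The extreme face numbers of simplicial polytopes were determined by Barnette \cite{Bar} and McMullen \cite{McM70} in the Lower and Upper Bound Theorems (LBT and UBT). A decade later the $g$-theorem of Billera and Lee \cite{BL1} and Stanley \cite{Sta80} described everything between the extremes: the $g$-vectors of simplicial $d$-polytopes are exactly the $M$-sequences $(g_0,\dots,g_{\lfloor d/2\rfloor})$.

Nevo, Pineda-Villavicencio, Ugon and Yost \cite{NPUY} took the first of these two steps for \emph{almost simplicial polytopes} (ASPs). Following them, we call $(P,F)$ an \emph{ASP-pair} if $F$ is a facet of the polytope $P$ and every other facet is a simplex, and we write $P'=\partial P\setminus\{F\}$.

\begin{theorem}[LBT and UBT for ASP \cite{NPUY}]\label{thm:old}
Among the $d$-dimensional ASP-pairs with $f_0(P)=n$ and $f_0(F)=d+s$, there are two, with polytopes $S(d,n,s)$ and $C(d,n,s)$, such that all the others satisfy
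\[f_i(S(d,n,s))\le f_i(P)\le f_i(C(d,n,s))\qquad(0\le i\le d-1).\]
\end{theorem}

They posed the second step as a problem: characterize the pairs $(f(P),f(F))$. We solve this problem asymptotically.

Throughout, $d\ge4$ is fixed, $r=\lfloor d/2\rfloor$ and $r'=\lfloor (d-1)/2\rfloor$. Implied constants depend only on $d$. For a $d$-dimensional ASP-pair and $1\le k\le r$, put
\[a_k=h_k(\partial F)-h_{k-1}(\partial F),\qquad b_k=h_k(P')-h_{k-1}(P')-a_k,\]
and let $a_0=1$, $b_0=0$. We call $(a,b)$ the \emph{$g$-pair} of $(P,F)$. It carries the same information as $(f(P),f(F))$. Here $a$ is the $g$-vector of $F$, so $a_k=0$ for $k>r'$, and $a_1+b_1=f_0(P)-d-1$.

Call a pair $(a,b)$ with $a_k=0$ for $k>r'$ \emph{admissible} if there is a multicomplex $M$, on a set of variables $X\sqcup Y$, such that for each $k\le r$
\begin{itemize}
\item $a_k$ monomials of degree $k$ in $M$ involve only variables of $X$, and
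\item $b_k$ monomials of degree $k$ in $M$ involve a variable of $Y$.
\end{itemize}

\begin{theorem}[Asymptotic $g$-theorem for ASP]\label{thm:main}
Let $\gamma=\frac1{r(2r+1)}$.
\begin{enumerate}
\item Every $g$-pair is admissible.
\item For every $N\ge1$ there are positive integers $w_k=O(N^{k(1-\gamma)})$, $1\le k\le r$, with the following property. Given any admissible pair $(a,b)$ with $a_1+b_1\le N$, adding $w_k$ to $a_k$ for $1\le k\le r'$ and to $b_k$ for $1\le k\le r$ produces a $g$-pair.
\item Among the admissible pairs with $a_1+b_1\le N$, the proportion that are not $g$-pairs is $O(N^{-\gamma})$.
\end{enumerate}
\end{theorem}

The entries $a_k,b_k$ range up to order $N^k$, so the translation in (2) has lower order. It does not depend on $(a,b)$, and the translated pair is attained exactly.

At the two extremes no translation is needed, even when all of $f(F)$ is prescribed. For an $M$-sequence $a=(1,a_1,\dots,a_{r'})$ and an integer $m\ge0$, let
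\[u_k(a,m)=\sum_{j=0}^{k-1}a_j\binom{m+k-j-1}{k-j}.\]

\begin{theorem}[LBT and UBT with a prescribed facet]\label{thm:bounds}
Consider the $d$-dimensional ASP-pairs in which $F$ has $g$-vector $a$ and $P$ has $d+1+a_1+m$ vertices. They satisfy
\[0\le b_k\le u_k(a,m)\qquad(2\le k\le r).\]
One such pair attains all the lower bounds and minimizes every $f_i(P)$. One attains all the upper bounds and maximizes every $f_i(P)$. Moreover, $b_2$ takes every integer value between its bounds.
\end{theorem}

Optimizing over $a$ with $a_1=s$ recovers Theorem~\ref{thm:old}. For $d\le5$ we have $r=2$, so Theorem~\ref{thm:bounds} shows that the $g$-pairs are exactly the admissible pairs. The complete answer that these results suggest is the following.

\begin{conjecture}\label{conj}
Every admissible pair is a $g$-pair.
\end{conjecture}

We do not prove this for $d\ge6$. Our construction uses auxiliary vertices, and their faces are the reason for the translation in Theorem~\ref{thm:main}(2).

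Several earlier results are close to ours. The sequence $a+b$ is the toric $g$-vector of $P$. That it is an $M$-sequence can be extracted from the hard Lefschetz theorems of Timorin \cite{Tim} and Karu \cite{Karu}; compare \cite[Sec.~2]{ABN}. The inequality $b\ge0$ is a case of Kalai's monotonicity conjecture, proved by Braden \cite{Bra}. Part (1) of Theorem~\ref{thm:main} refines these facts, and our main contribution is the realization in parts (2) and (3). Billera and Lee \cite{BL2} proved tight bounds for the larger class of polytope pairs, and Adiprasito and Sanyal \cite{AS} proved upper bounds for balls with induced boundary. Kolins \cite{Kol} gave sufficient conditions on the $h$-vectors of simplicial balls. Grisales G\'omez, Murai and Novik \cite{GMN} recently characterized these vectors for $5$- and $6$-balls and for balls with neighborly boundary. Those realization results concern abstract balls and do not produce an ASP.

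To prove necessity we reflect $P$ in $F$ and split the hard Lefschetz theorem into eigenspaces, as Stanley \cite{Sta87} did for centrally symmetric polytopes; see Section~\ref{sec:nec}. The maximizers in Theorem~\ref{thm:bounds} come from applying Shemer's sewing \cite{She}, written as a lexicographic extension as in \cite{Pad}, to the Billera--Lee polytopes; see Section~\ref{sec:bounds}. For sufficiency we place clusters of points on a variant of the curve that defines $C(d,n,s)$ in \cite{NPUY}, destroy the unwanted faces with few extra vertices, and correct the error by connected sums; see Section~\ref{sec:suff}.

\section{Preliminaries}

We use \cite{Zie} for polytopes and \cite{Sta96} for face rings.

\subsection{Polytopes and simplicial complexes}
A simplicial complex $\Delta$ of dimension $e-1$ has $h$-numbers
\[h_k(\Delta)=\sum_{i=0}^k(-1)^{k-i}\binom{e-i}{k-i}f_{i-1}(\Delta),\]
and its face numbers are nonnegative combinations of them. A \emph{multicomplex} is a finite nonempty set of monomials closed under taking divisors. An \emph{$M$-sequence} counts the monomials of a multicomplex by degree.

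For an ASP-pair, $P'$ is a shellable $(d-1)$-ball whose boundary $\partial F$ is an induced subcomplex. The Dehn--Sommerville equations \cite[Prop.~2.1]{NPUY} give, for $0\le k\le r$,
\begin{equation}\label{eq:DS}
h_k(P')=\sum_{j\le k}(a_j+b_j),\qquad h_{d-k}(P')=\sum_{j<k}a_j+\sum_{j\le k}b_j.
\end{equation}
Hence the $g$-pair determines $f(P)$, and each $f_i(P)$ is nondecreasing in every $a_k$ and $b_k$.

A point is \emph{beneath} a facet of $P$ if it lies strictly on the same side of the facet's hyperplane as the interior of $P$, and \emph{beyond} the facet if it lies strictly on the other side. Let $y\notin P$ lie on no facet hyperplane. By \cite[Thm.~5.2.1]{Gru}, the proper faces of $\conv(P\cup\{y\})$ are
\begin{itemize}
\item the faces of $P$ contained in a facet that $y$ is beneath, and
\item the pyramids with apex $y$ over the faces of $P$ contained both in a facet that $y$ is beneath and in a facet that $y$ is beyond.
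\end{itemize}
In particular, if $(P,F)$ is an ASP-pair and $y$ is beneath $F$, then $(\conv(P\cup\{y\}),F)$ is an ASP-pair.

\subsection{Face rings}
The face ring $\R[\Delta]$ has Hilbert series $h(\Delta,t)/(1-t)^e$, where $h(\Delta,t)=\sum_k h_k(\Delta)t^k$. For a ball or sphere it is Cohen--Macaulay, so its quotient by a linear system of parameters has Hilbert series $h(\Delta,t)$. When the vertices $v$ are points of $\R^e$, the \emph{coordinate forms} are $\theta_i=\sum_v v_ix_v$. We put $\ell=\sum_v x_v$. We need the following consequence of the hard Lefschetz theorem.

\begin{theorem}[Stanley \cite{Sta80}, McMullen \cite{McM93}]\label{thm:HL}
Let $D\subset\R^e$ be a simplicial $e$-polytope with the origin in its interior. Its coordinate forms are a linear system of parameters. In $A=\R[\partial D]/(\theta_1,\dots,\theta_e)$, multiplication $\ell\colon A_{k-1}\to A_k$ is injective for $k\le(e+1)/2$.
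\end{theorem}

\section{A necessary condition for almost simplicial polytopes}\label{sec:nec}

Let $(P,F)$ be an ASP-pair with $g$-pair $(a,b)$. After a projective transformation we may assume that $F$ lies in the hyperplane $\{x_d=0\}$, that $P$ lies above it, and that orthogonal projection maps $P\setminus F$ into the relative interior of $F$ \cite[Ex.~2.18]{Zie}. Place the origin in that relative interior.

Let $R=\R[P']$, and let $I$ be the ideal generated by the variables of the vertices outside $F$. Then $R/I=\R[\partial F]$ and $\theta_d\in I$. Set $G=R/(\theta_1,\dots,\theta_d,\ell)$.

\begin{lemma}\label{lem:G}
For $k\le r$ we have $\dim(G/IG)_k=a_k$ and $\dim G_k=a_k+b_k$.
\end{lemma}

\begin{proof}
The first equality is Theorem~\ref{thm:HL} applied to $F$. For small $c>0$, the point $(0,\dots,0,c)$ is interior to $P$, so $\theta_1,\dots,\theta_{d-1},\theta_d-c\ell$ is a linear system of parameters for $R$. Therefore
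\[\dim G_k\ge h_k(P')-h_{k-1}(P')=a_k+b_k.\]
It remains to show that $\dim(IG)_k\le b_k$.

The polytope $P$ is the region between $F$ and the graph of a concave function vanishing on $\partial F$. Its union $D$ with its mirror image in $\{x_d=0\}$ is thus a simplicial polytope, and $\partial D$ consists of two copies of $P'$ glued along $\partial F$.

The reflection acts on $\R[\partial D]$. The even part is isomorphic to $R$: send a monomial of $I$ to the sum of its two copies, and fix the other monomials. The odd part is isomorphic to $I$ as an $R$-module: send a monomial to the difference of its two copies. The first $d-1$ coordinate forms of $D$ and the sum of its variables are even, and correspond to $\theta_1,\dots,\theta_{d-1},\ell\in R$. The last coordinate form is odd, and corresponds to $\theta_d\in I$.

Let $A=A^+\oplus A^-$ be the quotient of $\R[\partial D]$ by its coordinate forms, split by parity. The ring $\R[\partial D]$ is free over the polynomial ring in these forms, of which $d-1$ are even and one is odd. Hence
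\begin{align*}
\Hilb A^++\Hilb A^-&=(1-t)^d(\Hilb R+\Hilb I)=2h(P',t)-(1-t)h(\partial F,t),\\
\Hilb A^+-\Hilb A^-&=(1-t)^{d-1}(1+t)(\Hilb R-\Hilb I)=(1+t)h(\partial F,t).
\end{align*}
So $\Hilb A^-=h(P',t)-h(\partial F,t)$. By Theorem~\ref{thm:HL} applied to $D$, the module
\[A^-/\ell A^-=I\big/\big((\theta_1,\dots,\theta_{d-1},\ell)I+\theta_dR\big)\]
has dimension $b_k$ in each degree $k\le r$. This module surjects onto $IG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Choose a basis $Y$ of $(IG)_1$ and extend it to a basis $X\sqcup Y$ of $G_1$. Then $Y$ generates $IG$, and $G=\R[X,Y]/J$ for a homogeneous ideal $J$. Take a term order in which, among monomials of equal degree, those of smaller degree in $Y$ are larger. If $f\in J$ is homogeneous and $f|_{Y=0}\ne0$, then $f$ and $f|_{Y=0}$ have the same leading monomial. So the standard monomials of $J$ that avoid $Y$ are exactly the standard monomials of the ideal defining $G/IG$. By Lemma~\ref{lem:G}, the standard monomials of $J$ of degree at most $r$ form the required multicomplex.
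\end{proof}

\section{Lower and upper bound theorems with a prescribed facet}\label{sec:bounds}

Given vertices $v_1,\dots,v_d$, write $V_j=\{v_1,\dots,v_j\}$ and $V_0=\emptyset$. We call a sequence of $d$ distinct vertices a \emph{sewing sequence} for $(P,F)$ if $v_1\notin F$ and
\[\sigma\cup V_{d-2l}\in P'\qquad\text{whenever }\sigma\in P'\text{ and }|\sigma|\le l\le r.\]

\begin{lemma}\label{lem:BL}
For each $M$-sequence $a=(1,a_1,\dots,a_{r'})$ there is a simplicial $(d-1)$-polytope $F$ with $g$-vector $a$ such that the pyramid over $F$ has a sewing sequence.
\end{lemma}

\begin{proof}
Write $[j]=\{1,\dots,j\}$. Billera and Lee \cite{BL1} construct a polytope $F$ with $g$-vector $a$ whose boundary complex is the boundary of a $(d-1)$-ball $\mathcal B$ of the following kind (a squeezed ball, in the terminology of \cite{Kal}). Each facet of $\mathcal B$ is a disjoint union
\[[d-2r']\cup\{i_1,i_1+1\}\cup\dots\cup\{i_{r'},i_{r'}+1\},\]
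and any set of this form obtained from a facet by decreasing some of the $i_j$ is again a facet. In particular, the maximal initial interval of a facet has length congruent to $d$ modulo $2$.

Let $\sigma\in\partial F$ with $|\sigma|\le l\le r'$. Choose a facet $\Phi\supseteq\sigma$ of $\mathcal B$ with the smallest sum of elements, and let $[d-2p]$ be its maximal initial interval. Each of the $p$ pairs outside this interval has its right endpoint in $\sigma$. Otherwise we could move that pair, and the earlier pairs in its run of consecutive elements, one step to the left, contradicting minimality.

Thus $p\le l$, and at most $l-p$ elements of $\sigma$ lie in $[d-2p]$. So one of the numbers $d-2l,d-2l+2,\dots,d-2p$, say $u$, is not in $\sigma$. Any other facet containing $\Phi\setminus\{u\}$ would have maximal initial interval $[u-1]$, which has the wrong parity. Hence $\Phi\setminus\{u\}\in\partial\mathcal B$, and $\sigma\cup[d-2l-1]\in\partial F$.

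It follows that the apex, followed by $1,\dots,d-1$, is a sewing sequence. (For $l=d/2$ there is nothing to check.)
\end{proof}

\begin{lemma}\label{lem:sew}
Suppose $(P,F)$ has a sewing sequence. Then there is a point $y$ such that $(Q,F)$, with $Q=\conv(P\cup\{y\})$, is an ASP-pair with a sewing sequence, and such that $Q'$ and the cone $y*P'$ have the same faces with at most $r$ vertices.
\end{lemma}

\begin{proof}
Let $v_{d+1}$ be an interior point of $P$. For small $\varepsilon>0$ put
\[y=\sum_{j=1}^{d+1}(-\varepsilon)^{j-1}v_j\Big/\sum_{j=1}^{d+1}(-\varepsilon)^{j-1}.\]
The \emph{index} of a facet is the least $j$ for which it misses $v_j$. Then $y$ is beneath the facets of odd index and beyond those of even index. The facet $F$ has index $1$.

Let $\sigma\in P'$ with $|\sigma|\le l\le r$. The $l+1$ pairs $\{v_j,v_{j+1}\}$, for $j=d-2l+2i$ and $0\le i\le l$, are disjoint; here $v_0$ is ignored if it occurs. Take the first pair that misses $\sigma$. Then $|\sigma\setminus V_j|\le l-i$, so $\sigma\cup V_j\in P'$ by the sewing property. This face misses $v_{j+1}$, so it lies in a facet of index $j+1$. If $j\ge1$, then likewise $\sigma\cup V_{j-1}$ lies in a facet of index $j$.

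In either case $\sigma$ lies in a facet of odd index, so it is a face of $Q$. If $l\le r'$, then $j\ge1$, and $\sigma\cup V_{d-2l-1}$ lies in facets of both parities. Hence $\sigma\cup V_{d-2l-1}\cup\{y\}\in Q'$. Since $r-1\le r'$, this proves the claim about faces with at most $r$ vertices. Applied to $\sigma=\rho\setminus\{y\}$ for $\rho\in Q'$, it also shows that $y,v_1,\dots,v_{d-1}$ is a sewing sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
We have $b_1=m$. In the multicomplex of Theorem~\ref{thm:main}(1), a monomial counted by $b_k$ is the product of a monomial counted by some $a_j$, $j<k$, and a monomial of degree $k-j$ in $m$ variables. This gives the inequalities. By \eqref{eq:DS}, pairs attaining all of them on one side are extremal for every $f_i$.

The pyramid of Lemma~\ref{lem:BL} has $b=0$. Stacking over a facet other than $F$ raises $b_1$ by one and changes no other entry. So $m$ stackings attain the lower bounds.

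In Lemma~\ref{lem:sew}, the rings $\R[Q']$ and $\R[P'][x_y]$ agree up to degree $r$. Thus sewing multiplies $\sum_k(a_k+b_k)t^k$ by $1/(1-t)$, modulo $t^{r+1}$. Sewing $m$ times on the pyramid gives $b_k=u_k(a,m)$ for all $k$.

Finally, adding a vertex of degree $d+p$ while keeping $F$ and all edges raises $b_2$ by $p$. The $j$th sewing step does this with $p=a_1+j$. In that step, move the new vertex along a generic segment from the interior of $P$ to a point close to $y$. It is only ever beyond facets that $y$ is beyond, so $F$ and all edges survive. Once it is outside $P$, its neighbors are the vertices of the facets it is beyond. These facets appear one at a time, in the order of a line shelling \cite[Sec.~8.2]{Zie}. The first has $d$ vertices, and each later one adds at most one. So every $p$ with $0\le p\le a_1+j$ occurs. Stacking the remaining $m-j$ vertices, we obtain every value of $b_2$ from $0$ to $\sum_{j=1}^m(a_1+j)=u_2(a,m)$.
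\end{proof}

\begin{remark}
For $d\ge6$, admissibility is stronger, even to leading order, than requiring that $a$ and $a+b$ be $M$-sequences and that $b\ge0$. Take $a=(1,s,0,\dots,0)$, $m=s$ and $b_2=u_2\sim\frac32s^2$. The weaker conditions allow $b_3\sim\frac{\sqrt3}2s^3$, whereas $u_3\sim\frac23s^3$.
\end{remark}

\section{An asymptotic $g$-theorem for almost simplicial polytopes}\label{sec:suff}

\subsection{ASPs with a prescribed skeleton}
Consider the curve
\[x(t)=\big(t,t^2,\dots,t^{d-1},\psi(t)\big),\qquad \psi(t)=\max(t,0)^{d+1}.\]
It lies in the hyperplane $H=\{x_d=0\}$ for $t\le0$, and above $H$ for $t>0$.

\begin{lemma}\label{lem:curve}
Let $\sigma\subset\R$ satisfy $|\sigma|\le r'$, or let $|\sigma|=r$ and let $\sigma$ contain a positive number. There is an affine function $\varphi_\sigma$ on $\R^d$, depending continuously on $\sigma$, such that $\varphi_\sigma(x(t))\ge0$ for all $t$, with equality exactly for $t\in\sigma$.
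\end{lemma}

\begin{proof}
Let $\pi(t)=\prod_{\tau\in\sigma}(t-\tau)^2$. If $|\sigma|\le r'$, then $\deg\pi\le d-1$, and we take $\varphi_\sigma(x(t))=\pi(t)$.

Otherwise $d=2|\sigma|$. Let $p$ be the polynomial of degree at most $d-1$ that agrees with $\psi$ in value and first derivative on $\sigma$, and take
\[\varphi_\sigma(x(t))=\psi(t)-p(t)=\psi[\tau_1,\tau_1,\dots,\tau_r,\tau_r,t]\,\pi(t).\]
By the Hermite--Genocchi formula, the divided difference here is the integral of $\psi^{(d)}$ over the convex combinations of the nodes. Since $\psi^{(d)}(t)=(d+1)!\max(t,0)$ and some node is positive, it is positive.
\end{proof}

Given disjoint sets $C_v$ indexed by $v\in V$, a \emph{transversal} of $e\subseteq V$ is a set consisting of one element of $C_v$ for each $v\in e$.

\begin{proposition}\label{prop:blow}
Let $K$ be a simplicial complex on at most $B$ vertices, with vertex set $V=V_X\sqcup V_Y$. Suppose that its faces have at most $r$ vertices, and that those contained in $V_X$ have at most $r'$. For every $q\ge1$ there are an ASP-pair $(P,F)$ and disjoint $q$-element sets $C_v$, $v\in V$, of vertices of $P$ such that:
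\begin{enumerate}
\item $C_v\subset F$ for $v\in V_X$, and $C_v\cap F=\emptyset$ for $v\in V_Y$;
\item $P$ has at most $B^r+d+1$ other vertices;
\item a transversal of a set $e$ with $|e|\le r$ is a face of $P'$ if and only if $e\in K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose distinct parameters $t_v$, negative for $v\in V_X$ and positive for $v\in V_Y$. Choose $d$ further negative parameters and one further positive parameter. These $d+1$ parameters give a $d$-simplex $T$ with vertices on the curve and with a facet $T_0\subset H$. Fix a point $o$ in the interior of $T$ and a point $o_0$ in the relative interior of $T_0$. For $\sigma\in K$, let $\varphi_\sigma$ be the function of Lemma~\ref{lem:curve} for $\{t_v:v\in\sigma\}$.

There are at most $B^r$ non-faces $e$ of $K$ with $|e|\le r$. For each, let $c_e$ be the centroid of $\{x(t_v):v\in e\}$, and put
\[z_e=\begin{cases}c_e+\varepsilon(c_e-o_0)&\text{if }e\subseteq V_X,\\ c_e+\varepsilon(c_e-o)&\text{otherwise.}\end{cases}\]
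No face $\sigma$ contains $e$, so $\varphi_\sigma(c_e)>0$. Fix $\varepsilon>0$ so small that $\varphi_\sigma(z_e)>0$ for all $\sigma$ and $e$, and that $z_e$ lies above $H$ in the second case. In the first case $z_e\in H$, and $c_e$ is in the relative interior of $\conv(T_0\cup\{z_e\})$. In the second case $c_e$ is in the interior of $\conv(T\cup\{z_e\})$.

Now let $C_v$ consist of $q$ points $x(t)$ with $t$ very close to $t_v$. Consider the configuration formed by the sets $C_v$, the points $z_e$ and the vertices of $T$. By continuity it has two properties.
\begin{itemize}
\item[(A)] For each transversal of a face of $K$, some affine function vanishes on it and is positive at all other points of the configuration.
\item[(B)] The centroid of each transversal of a non-face $e$, $|e|\le r$, lies in the relative interior of $\conv(T_0\cup\{z_e\})$ if $e\subseteq V_X$, and in the interior of $\conv(T\cup\{z_e\})$ otherwise.
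\end{itemize}
The transversals in (A) are affinely independent, by the Vandermonde determinant. So both properties survive small perturbations that keep the points of $H$ in $H$. Perturb in this way so that any $d+1$ points not all in $H$ are affinely independent.

Let $P$ be the convex hull and $F=P\cap H$. Then $(P,F)$ is an ASP-pair. By (A), the transversals of faces of $K$ are faces of $P'$; in particular, all points of the sets $C_v$ are vertices. By (B), the centroid of a transversal of a non-face lies in the interior of $P$ or the relative interior of $F$. Such a transversal is therefore not a face of $P'$.
\end{proof}

\subsection{Approximating an admissible pair}
Put $\eta=N^{-1/(2r+1)}$.

\begin{proposition}\label{prop:approx}
There is a constant $c=c(d)$ with the following property. For each admissible pair $(a,b)$ with $a_1+b_1\le N$ and each $\lambda\in[\frac12,1]$, some $g$-pair $(\tilde a,\tilde b)$ satisfies
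\[|\tilde a_k-\lambda^ka_k|\le c\eta N^k,\qquad|\tilde b_k-\lambda^kb_k|\le c\eta N^k\qquad(1\le k\le r).\]
\end{proposition}

\begin{proof}
By enlarging $c$, we may assume that $N$ is large. Take a multicomplex for $(a,b)$. Its squarefree monomials of degree at most $r$ form a simplicial complex $\Delta$ on $X\sqcup Y$. This complex has $a_k+O(N^{k-1})$ faces of size $k$ inside $X$, and $b_k+O(N^{k-1})$ other faces of size $k$. Add non-vertices to $X\sqcup Y$ to get a ground set of exactly $N$ elements.

Let $B=\lceil\eta^{-2}\rceil$, so that $B^r=O(\eta N)$. Sample $\xi_1,\dots,\xi_B$ independently and uniformly from the ground set. Let $K$ consist of the sets $e\subseteq[B]$ for which the $\xi_i$, $i\in e$, are distinct and form a face of $\Delta$. Put $V_X=\{i:\xi_i\in X\}$ and $V_Y=\{i:\xi_i\in Y\}$. Then $K$ satisfies the hypotheses of Proposition~\ref{prop:blow}.

Let $\alpha_k$ count the faces of $K$ of size $k$ inside $V_X$, and let $\beta_k$ count its other faces of size $k$. Their expectations are $(B/N)^ka_k+O(B^{k-1})$ and $(B/N)^kb_k+O(B^{k-1})$. Their variances are $O(B^{2k-1})$, because disjoint subsets of $[B]$ give independent events. By Chebyshev's inequality, some outcome satisfies, for all $k\le r$,
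\[\alpha_k=(B/N)^ka_k+O(\eta B^k),\qquad\beta_k=(B/N)^kb_k+O(\eta B^k).\]

Apply Proposition~\ref{prop:blow} with $q=\lceil\lambda N/B\rceil$, so that $qB/N=\lambda+O(\eta)$. The polytope $P$ has $O(N)$ vertices. A $k$-set of vertices that is not a transversal either meets some $C_v$ twice or contains one of the other vertices. The number of such sets is
\[O(N^k/B+B^rN^{k-1})=O(\eta N^k).\]
Therefore
\begin{align*}
f_{k-1}(\partial F)&=q^k\alpha_k+O(\eta N^k)=\lambda^ka_k+O(\eta N^k),\\
f_{k-1}(P')&=q^k(\alpha_k+\beta_k)+O(\eta N^k)=\lambda^k(a_k+b_k)+O(\eta N^k).
\end{align*}
By the definition of the $h$-numbers, $\tilde a_k$ and $\tilde a_k+\tilde b_k$ differ from these two face numbers by $O(N^{k-1})$.
\end{proof}

\subsection{Removing the error}
The next lemma lets us adjust $a$ and $b$ independently. Write $\delta_{k1}$ for the Kronecker delta.

\begin{lemma}\label{lem:glue}
Let $(a,b)$ be a $g$-pair, and let $(1,\alpha_1,\dots,\alpha_{r'})$ and $(1,\beta_1,\dots,\beta_r)$ be $M$-sequences. Adding $\alpha_k+\delta_{k1}$ to $a_k$ for $1\le k\le r'$, and $\beta_k+\delta_{k1}$ to $b_k$ for $1\le k\le r$, produces a $g$-pair.
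\end{lemma}

\begin{proof}
We use the standard fact behind connected sums. A simplicial polytope has a projective image inside any given simplex of the same dimension, sharing a prescribed facet with that simplex and having its other vertices in the interior.

\emph{Changing $b$.} Take a facet $\Phi\ne F$ of $P$, and a point $y$ beyond $\Phi$ and beneath all other facets. By the $g$-theorem there is a simplicial $d$-polytope $S$ with $g$-vector $\beta$. Place it in $\conv(\Phi\cup\{y\})$ with facet $\Phi$. Then $P\cup S$ is convex, and its facets are those of $P$ and $S$ other than $\Phi$. So $(P\cup S,F)$ is an ASP-pair.

For $k\le r\le d-2$, the number $f_{k-1}(P')$ increases by $f_{k-1}(\partial S)-\binom dk$. Hence $h_k(P')$ increases by $h_k(\partial S)$ for $1\le k\le r$. This changes $b$ as stated and leaves $a$ fixed.

\emph{Changing $a$.} Take a facet $E$ of $F$, and let $\Phi=\conv(E\cup\{v\})$ be the other facet of $P$ containing $E$. Choose $y\in\aff F$ just outside $F$, near the centroid of $E$. Then $y$ is beyond $\Phi$ and beneath all facets other than $\Phi$ and $F$. Place a simplicial $(d-1)$-polytope $T$ with $g$-vector $\alpha$ in $\conv(E\cup\{y\})$, with facet $E$. The pyramid $S=\conv(T\cup\{v\})$ lies in $\conv(\Phi\cup\{y\})$ and has $\Phi$ as a facet. So $P\cup S$ is convex, and $(P\cup S,F\cup T)$ is an ASP-pair.

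Count faces with at most $r$ vertices as before. For $1\le k\le r$, the number $h_k(\partial F)$ increases by $h_k(\partial T)$, and $h_k(P')$ increases by $h_k(v*\partial T)=h_k(\partial T)$. This changes $a$ as stated and leaves $b$ fixed.
\end{proof}

Let $\mu_k(\nu)=\binom{\nu+k-1}{k}$ be the number of monomials of degree $k$ in $\nu$ variables. With $c$ as in Proposition~\ref{prop:approx}, set
\[L=\big\lceil r!\,(c+2)N^{1-\gamma}\big\rceil,\qquad w_k=\mu_k\big((2r-2k+1)L\big).\]
Then $w_k=O(N^{k(1-\gamma)})$. Since $N^{-k\gamma}\ge\eta$ for $k\le r$, we also have
\begin{equation}\label{eq:room}
\mu_k(L)\ge L^k/k!\ge c\eta N^k+2\qquad(1\le k\le r).
\end{equation}

\begin{lemma}\label{lem:box}
Every integer vector $(1,\beta_1,\dots,\beta_r)$ with $|\beta_k-w_k|\le\mu_k(L)$ for all $k$ is an $M$-sequence. The same holds with $r'$ in place of $r$.
\end{lemma}

\begin{proof}
Put $n_k=2(r-k+1)L$. From $\mu_k(\nu+L)\ge\mu_k(\nu)+\mu_k(L)$ we get $\mu_k(n_{k+1})\le\beta_k\le\mu_k(n_k)$. Choose $\beta_k$ monomials of degree $k$ in the first $n_k$ variables, including all those in the first $n_{k+1}$ variables. Together with $1$, these form a multicomplex.
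\end{proof}

We can now complete the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
Regard pairs as points of $\R^{r'+r}$, with coordinates $a_1,\dots,a_{r'},b_1,\dots,b_r$. For $\lambda\in[\frac12,1]$, let $\Psi_\lambda$ be the affine map that multiplies each coordinate of index $k$ by $\lambda^k$ and then adds $w_k$. Let $\mathcal A$ be the finite set of admissible pairs with $a_1+b_1\le N$.

We claim that if $p\in\mathcal A$, then every integer point $p^*$ within distance $1$ of $\Psi_\lambda(p)$ in each coordinate is a $g$-pair. Let $\tilde p$ be the $g$-pair given by Proposition~\ref{prop:approx}. Take a coordinate of index $k$ of $p^*-\tilde p$ and subtract $\delta_{k1}$. The result differs from $w_k$ by at most $c\eta N^k+2$. By \eqref{eq:room} and Lemma~\ref{lem:box}, these numbers form two $M$-sequences. Lemma~\ref{lem:glue} now proves the claim.

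Taking $\lambda=1$ gives (2).

For (3), let $N$ be large and take $\lambda=1-(2w_1+2)/N=1-O(N^{-\gamma})$. The set $U=\mathcal A+[0,1)^{r'+r}$ has volume $|\mathcal A|$. By the claim, rounding any point of $\Psi_\lambda(U)$ down in every coordinate gives a $g$-pair. This $g$-pair satisfies $a_1+b_1\le\lambda N+2w_1+2=N$, so it belongs to $\mathcal A$ by part (1). Hence the unit cubes based at the $g$-pairs in $\mathcal A$ cover $\Psi_\lambda(U)$. The number of these $g$-pairs is therefore at least
\[\operatorname{vol}\Psi_\lambda(U)=\lambda^{\binom{r+1}2+\binom{r'+1}2}|\mathcal A|=\big(1-O(N^{-\gamma})\big)|\mathcal A|.\qedhere\]
\end{proof}

\end{document}
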